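# Intrinsic basin volumes in the Duffing–Holmes oscillator: independence of the sampling window and dependence on the drive phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coexisting attractors of the driven Duffing–Holmes oscillator are compared through the fraction of a window of initial conditions that each attracts. Martí and Leonel estimated these fractions numerically in one rectangle, and found large differences from the areas seen at a fixed drive phase. We prove that, for every damping $\delta>0$, frequency $\omega>0$, and forcing amplitude, the relative volume of each basin converges, as the window grows, to a value independent of the window. For star-shaped windows $W$ of any proportions the relative error is $O(|W|^{-1/3})$, and this exponent is optimal. No assumption is made on the number or nature of the attractors. At a fixed drive phase the area fraction obeys instead a log-periodic law in the size of the window. Under a mild regularity condition it stays asymptotically within $\pi\delta/4\omega$ of the volume, and within half of that for antiperiodic attractors. The oscillation does occur: for weak forcing, at all frequencies outside a discrete set, the area fraction has no limit.

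> The probability of each long-term behavior of a multistable system is usually measured by starting it at random inside a box, and the answer might be an accident of the box. For the driven double well we show that it is not, provided the box is large and the phase of the drive is also drawn at random. A particle released at high energy oscillates so many times while it slows down that it forgets how it was sampled. If the drive phase is held fixed, some memory survives, and we calculate how much.

## I. Introduction

A standard way to rank coexisting attractors is to draw initial conditions at random and count how many end on each. The resulting fractions are used as integrity measures [1] and as basin stability [2], and dedicated algorithms follow them along a parameter [3,4]. In an unbounded phase space they depend on the window from which the sample is drawn.

Martí and Leonel [5], continuing their study of antiperiodic orbits [6], computed such fractions for the Duffing–Holmes oscillator. They sampled the rectangle $|x|\le10$, $|\dot x|\le2$, together with the drive phase, and presented the basin fraction as an intrinsic alternative to the history-dependent outcome of a sweep. They also reported that a basin can cover 91% of a section at fixed phase but less than a third of the full window. Their estimates leave open whether another window would give other values, and how far a section can depart from the volume.

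Several earlier works bear on these questions. Sprott and Xiong [7] classified basins numerically by the fraction they occupy in balls of growing radius. The idea that a fast rotation erases the initial distribution is the method of arbitrary functions of Poincaré and Hopf [8,9]. For double wells, the capture probabilities of Arnold and Neishtadt [10,11] are independent of the sampling, but they concern small perturbations of an integrable system. Groisman [12] recently obtained rigorous basin volumes for a ring of phase oscillators, whose phase space is compact. We know of no earlier proof that basin volumes have a window-independent limit for this oscillator at finite damping and forcing, where the attractors may be chaotic.

Here we prove that they do. Section II fixes the notation, and Sec. III shows that almost all orbits are labeled by a torus. Section IV identifies the limiting volumes with areas on that torus. Section V treats fixed drive phase, Sec. VI compares the results with Ref. [5], and Sec. VII concludes. The longer derivations are in Appendix A. No simulations are used.

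## II. Model, symmetry, and sampling windows

We study
$$
\dot x=y,\qquad \dot y=-\delta y+x-x^3+\gamma\cos\theta,\qquad \dot\theta=\omega \tag{1}
$$
on $\mathbb R^2\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\delta,\omega>0$, and $\gamma\in\mathbb R$. Put
$$
\kappa=\delta/3,\qquad \lambda=\delta/\omega,\qquad \nu=\omega/\kappa=3/\lambda .
$$
The flow $\Phi_t$ maps sections of constant $\theta$ to one another and multiplies areas by $e^{-\delta t}$. It commutes with the symmetry $S(x,y,\theta)=(-x,-y,\theta+\pi)$. Antiperiodic orbits are the $S$-invariant periodic orbits, and their basins satisfy $SB=B$.

Throughout, $B$ is a Borel set with $\Phi_tB=B$ for all $t$. It may be one basin, or the union of all basins of a dynamical class. For a window $W\subset\mathbb R^2$ of finite area $|W|>0$, define the area fraction and the relative volume by
$$
A_B(W,\theta)=\frac{|\{(x,y)\in W:(x,y,\theta)\in B\}|}{|W|},\qquad
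V_B(W)=\frac1{2\pi}\int_0^{2\pi}A_B(W,\theta)\,d\theta .
$$
The quantity estimated in Ref. [5] is $V_B$.

Let $c(\varphi)$ solve $c''=-c^3$ with $c(0)=1$, $c'(0)=0$, and let $s=c'$. Then $c^4+2s^2=1$, $c$ is even, and $c(\varphi+P/2)=-c(\varphi)$, where $P\approx7.416$ is the period. We use Lyapunov's polar coordinates
$$
x=rc(\varphi),\qquad y=r^2s(\varphi),\qquad r^4=x^4+2y^2,\qquad dx\wedge dy=r^2\,d\varphi\wedge dr .
$$
With $f=\gamma\cos\theta$, Eq. (1) becomes
$$
\dot r=-3\kappa rs^2+cs+\frac{fs}{r},\qquad
\dot\varphi=r+3\kappa cs-\frac{c^2}{r}-\frac{fc}{r^2}. \tag{2}
$$
In particular, solutions exist for all positive and negative times.

A window is *star-shaped* if $W=\{r\le\ell(\varphi)\}$ for a measurable $\ell\ge0$. Examples are all rectangles with sides parallel to the axes that contain the origin, and all discs centered there. For such a window, Hölder's inequality gives
$$
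|W|=\frac13\int_0^P\ell^3\,d\varphi,\qquad \int_0^P\ell^2\,d\varphi\le P^{1/3}(3|W|)^{2/3}. \tag{3}
$$
Unless stated otherwise, constants depend only on $(\delta,\omega,\gamma)$ and are uniform on compact sets of parameters.

## III. Overview of the space of initial conditions

Let $\mathcal A$ be the global attractor, that is, the set of states with bounded backward orbit, and let $\Omega$ be its complement.

**Proposition 1.** *The set $\mathcal A$ is compact and has zero area on every section. On $\Omega$ the limits*
$$
\rho=\lim_{t\to-\infty}e^{\kappa t}r(t),\qquad
\psi=\lim_{t\to-\infty}\Big[\varphi+\frac r\kappa+cs\Big](t)\pmod P \tag{4}
$$
*exist and have the following properties.*

*(a) The map $(\rho,\psi,\theta)$ is a $C^1$ diffeomorphism of $\Omega$ onto $(0,\infty)\times(\mathbb R/P\mathbb Z)\times\mathbb T$. It is jointly $C^1$ in the state and $\gamma$.*

*(b) One has $\dot\rho=-\kappa\rho$ and $\dot\psi=0$, and on every section $dx\wedge dy=\rho^2\,d\psi\wedge d\rho$.*

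*(c) The function $\rho$ is bounded on bounded sets, and as $r\to\infty$,*
$$
\rho=r+O(1),\qquad \psi=\varphi+r/\kappa+cs+O(1/r),\qquad \partial_\gamma\psi=O(1/r).
$$

The proof is in Appendix A 1–A 3. By (b), both $\psi$ and
$$
\sigma=\theta+\nu\ln\rho\pmod{2\pi}
$$
are constant along orbits. The orbits in $\Omega$ therefore correspond one to one to the points $(\sigma,\psi)$ of a torus, and
$$
dx\,dy\,d\theta=\rho^2\,d\rho\,d\sigma\,d\psi. \tag{5}
$$

Let $\hat B$ be the set of labels of the orbits in $B$. We define the *phase profile* and the *intrinsic volume* of $B$ by
$$
p_B(\sigma)=\frac1P\int_0^P\mathbf 1_{\hat B}(\sigma,\psi)\,d\psi,\qquad
\mu(B)=\frac1{2\pi}\int_0^{2\pi}p_B(\sigma)\,d\sigma .
$$
Thus $\mu$ is a countably additive probability on invariant sets. By Eq. (5), it vanishes exactly on those of zero volume.

By Eq. (4), $S$ acts on labels as $(\sigma,\psi)\mapsto(\sigma+\pi,\psi+P/2)$. Hence $\mu(SB)=\mu(B)$, and $p_B$ has period $\pi$ when $SB=B$.

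## IV. Relative basin volumes in large windows

**Theorem 1.** *There is a constant $K$ such that, for every invariant set $B$ and every star-shaped window with $|W|\ge1$,*
$$
|V_B(W)-\mu(B)|\le K\,\mu(B)\,|W|^{-1/3}. \tag{6}
$$
*For no value of the parameters can the exponent $1/3$ be increased.*

*Proof.* By Eq. (5),
$$
V_B(W)=\frac1{2\pi|W|}\int_{\hat B}m\,d\sigma\,d\psi,\qquad
m(\sigma,\psi)=\int_0^\infty\mathbf 1_W(x,y)\,\rho^2\,d\rho, \tag{7}
$$
where the last integral runs along the orbit labeled $(\sigma,\psi)$. We show that $m$ is almost the same for all orbits.

Fix a large $\rho_*$. The part $\rho<\rho_*$ contributes $O(1)$. On the rest, Eq. (2) and Proposition 1(c) give $\dot\varphi=\rho+O(1)>0$. We may therefore integrate in $\varphi$, with
$$
\rho^2|d\rho|=\kappa\rho^2[1+O(1/\rho)]\,d\varphi .
$$

Lift $\varphi$ to $\mathbb R$ so that $\psi\in[0,P)$. Then $\varphi=-\rho/\kappa+O(1)$. Given $\varphi_0\in[0,P)$, this part of the orbit passes through $\varphi=\varphi_0-nP$ exactly once for each integer $n\ge n_0$, with $n_0=O(1)$. At that passage both $\rho$ and $r$ equal $\kappa Pn+O(1)$.

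The passage lies in $W$ precisely when $r\le\ell(\varphi_0)$. Apart from $O(1)$ values of $n$ near the threshold, this means $n\le\ell/\kappa P$. The contribution to $m$ per unit of $\varphi_0$ is therefore
$$
\sum_{n_0\le n\le \ell/\kappa P}\big[\kappa^3P^2n^2+O(n)\big]+O(1+\ell^2)=\frac{\ell^3}{3P}+O(1+\ell^2).
$$
Integrating in $\varphi_0$ and using Eq. (3), we obtain
$$
m=|W|/P+O(|W|^{2/3})
$$
uniformly on the torus. Substitution in Eq. (7) proves Eq. (6).

For optimality take $\hat B=\{0<\psi<P/2\}$, so that $\mu(B)=1/2$, and let $W_L=\{r\le L,\ |\varphi|\le\epsilon\}$ with a small fixed $\epsilon$. For large $L\equiv\kappa P/4\pmod{\kappa P}$, Proposition 1(c) places $(W_{L+\epsilon}\setminus W_L)\times\mathbb T$ inside $B$. Hence
$$
V_B(W_{L+\epsilon})-V_B(W_L)\sim\frac{3\epsilon}{2L}.
$$
Both windows have area $\sim2\epsilon L^3/3$, so one of the two errors is at least a constant times $|W|^{-1/3}$. ∎

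The limit itself requires neither star shape nor uniform sampling.

**Corollary 1.** *Let $(X,Y)$ have any probability density $w$, and let $\theta$ be independent and uniform. The probability that $(aX,bY,\theta)\in B$ tends to $\mu(B)$ as $ab\to\infty$ with $a,b>0$, uniformly in $B$.*

*Proof.* The difference between this probability and $\mu(B)\int w$ is a linear functional of $w\in L^1$ of norm at most one. By Theorem 1 it tends to zero, uniformly in $B$, when $w$ is the indicator of an axis-parallel rectangle with a corner at the origin. These indicators span a dense subspace of $L^1$. ∎

Every basin of positive volume thus fills a definite positive fraction of the whole space. The bounded basins and the basins of decaying fraction in the classification of Ref. [7] do not occur here with positive volume.

Because the error in Eq. (6) is relative, rare attractors cannot hide outside a large window. Once $|W|\ge\max\{1,(2K)^3\}$, every basin occupies at least half of its intrinsic share of $W$. Dominance of an antiperiodic orbit in one such window, in the sense $V_B(W)=1$, implies that it attracts almost every initial condition in $\mathbb R^2\times\mathbb T$. Since $K$ is locally uniform in the parameters, entire amplitude and frequency profiles converge uniformly on compact parameter ranges.

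## V. Basins of attraction on sections of fixed drive phase

### A. The log-periodic law

For a periodic function $p$, define the exponential average
$$
(\mathcal F_\lambda p)(\sigma)=\lambda\int_0^\infty e^{-\lambda v}p(\sigma-v)\,dv .
$$
The substitution $r=\ell e^{-v/\nu}$ gives
$$
\frac3{\ell^3}\int_0^\ell p(\theta+\nu\ln r)\,r^2\,dr=(\mathcal F_\lambda p)(\theta+\nu\ln\ell). \tag{8}
$$
Folding the integral onto one period shows that $\sup|\mathcal F_\lambda p|\le K\|p\|_{L^1(\mathbb T)}$.

**Theorem 2.** *Consider a sequence of star-shaped windows with $|W|\to\infty$. Suppose that either*

*(i) the boundary of $B$ has zero volume, or*

*(ii) $\sup\ell^3/|W|$ stays bounded.*

*Then, uniformly in $\theta$,*
$$
A_B(W,\theta)=\frac1{|W|}\int_Wp_B(\theta+\nu\ln r)\,dx\,dy+o(1). \tag{9}
$$
*For rectangles $[-a,a]\times[-b,b]$ with $ab\to\infty$ and $b/a^2\to0$, condition (i) gives*
$$
A_B(W,\theta)=(\mathcal F_{\lambda/3}\,p_B)(\theta+\nu\ln a)+o(1). \tag{10}
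$$

Condition (i) allows fractal boundaries. It holds, for example, if almost every orbit tends to one of a family of disjoint asymptotically stable attractors and $B$ is a union of their basins. Indeed, $\partial B$ then meets none of these open basins. Condition (ii) holds for a fixed bounded window dilated by $(x,y)\mapsto(Lx,L^2y)$.

Under this dilation the leading term of Eq. (9) depends only on $\theta+\nu\ln L$. It is therefore periodic in $\ln L$, with period $2\pi\delta/3\omega$. We call the rectangles of Eq. (10) *long*. They include the window of Ref. [5] magnified by a growing factor.

*Proof.* For a bounded Borel function $g$ on the torus, let $\bar g(\sigma)$ be its mean over $\psi$. On the section $\theta$ put
$$
I(g)=\frac1{|W|}\int_Wg(\sigma,\psi)\,dx\,dy,\qquad
J(g)=\frac1{|W|}\int_W\bar g(\theta+\nu\ln r)\,dx\,dy .
$$
We must show that $I-J\to0$ for $g=\mathbf 1_{\hat B}$. By Eq. (8),
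$$
J(g)=\int_0^P(\mathcal F_\lambda\bar g)(\theta+\nu\ln\ell)\,\frac{\ell^3}{3|W|}\,d\varphi, \tag{11}
$$
so $|J(g)|\le K\|g\|_{L^1}$.

First let $g=\exp[i(j\sigma+2\pi n\psi/P)]$ with integers $j,n$; constants in this step may depend on them. Replace $\sigma$ by $\theta+\nu\ln r$ and $\psi$ by $\varphi+cs+r/\kappa$. This changes $g$ by $O(1/r)$, and hence changes $I$ by $O(|W|^{-1/3})$, by Eq. (3).

For $n=0$ the result is $J(g)$. For $n\ne0$ we have $J(g)=0$, and integration by parts gives
$$
\int_0^\ell r^{2+ij\nu}e^{2\pi inr/\kappa P}\,dr=O(\ell^2).
$$
In both cases $I-J=O(|W|^{-1/3})$. By uniform approximation, $I-J\to0$ for every continuous $g$.

Under (i), $\partial\hat B$ has zero area. Choose continuous $g_-\le\mathbf 1_{\hat B}\le g_+$ with $\|g_+-g_-\|_{L^1}$ arbitrarily small. Monotonicity of $I$ and the bound on $J$ give Eq. (9).

Under (ii), the window lies, up to a null set, in $\{\rho\le L\}$ with $L=\sup\ell+O(1)$. Proposition 1(b) and Eq. (8) give
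$$
|I(g)|\le K\,\frac{L^3}{|W|}\,\|g\|_{L^1}.
$$
Approximating $\mathbf 1_{\hat B}$ in $L^1$ by continuous functions again gives Eq. (9).

Finally, in a long rectangle fix $y$ and put $\eta=2y^2/a^4\le2b^2/a^4$. When $x$ is uniform on $[-a,a]$, the variable $u=r/a$ has density $u^3(u^4-\eta)^{-3/4}\ge1$ on $(\eta^{1/4},1]$. Its law thus tends in total variation to the uniform law on $[0,1]$. The leading term of Eq. (9) becomes $\int_0^1p_B(\theta+\nu\ln(au))\,du$, which is Eq. (10). ∎

### B. Bounds on the dependence on the phase

**Lemma 1.** *Let $0\le p\le1$ have period $T$ and mean $\mu$, and put $q=\lambda T$. Then*
$$
\mu-\frac q8\le\frac{e^{q\mu}-1}{e^q-1}\le\mathcal F_\lambda p\le\frac{1-e^{-q\mu}}{1-e^{-q}}\le\mu+\frac q8 . \tag{12}
$$

*Proof.* We have
$$
\mathcal F_\lambda p(\sigma)=\frac{\lambda}{1-e^{-q}}\int_0^Te^{-\lambda v}p(\sigma-v)\,dv .
$$
The weight decreases, so the integral is largest when $p(\sigma-v)$ is the indicator of $[0,\mu T]$. This gives the inner upper bound; call it $z$.

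Hoeffding's inequality [13], $1-z+ze^{-q}\le e^{-qz+q^2/8}$, holds for all $z\in[0,1]$. Here its left side equals $e^{-q\mu}$, so $z\le\mu+q/8$. The lower bounds follow on replacing $p$ by $1-p$. ∎

**Theorem 3.** *Under the hypotheses of Theorem 2, every limit point of $A_B(W,\theta)$ lies between the inner bounds of Eq. (12), with $\mu=\mu(B)$ and*
$$
q=2\pi\delta/\omega\ \text{ in general},\qquad q=\pi\delta/\omega\ \text{ if }SB=B. \tag{13}
$$
*For long rectangles, $q$ can be further divided by three. In each case the inner bounds are attained by invariant sets.*

*Proof.* By Eq. (11), the leading term of Eq. (9) is an average of values of $\mathcal F_\lambda p_B$. Apply Lemma 1 with $T=2\pi$, or with $T=\pi$ when $SB=B$. For long rectangles use Eq. (10). The sets $\hat B=\{\sigma\bmod T\in[0,\mu T]\}$ give equality at suitable phases, with the windows $\{r\le L\}$ or with long rectangles, respectively. ∎

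We do not claim that actual basins attain these extremes.

### C. Weak forcing

Actual basins do, however, show the oscillation. Let $x_0(t)$ be a nonzero solution of the unforced equation that tends to the saddle as $t\to+\infty$. Choose the origin of time so that $\rho=e^{-\kappa t}$ along it, and define
$$
M(\omega)=\int_{-\infty}^{\infty}e^{(\delta+i\omega)t}\,\dot x_0(t)\,dt .
$$

**Theorem 4.** *Fix $\delta,\omega>0$. For small $\gamma$, the basins of the two single-well periodic orbits have boundaries of zero volume and intrinsic volume $1/2$. Their profiles are*
$$
p_\pm(\sigma)=\frac12\pm\frac{2\gamma}{\kappa P}\operatorname{Re}\big[M(\omega)e^{i\sigma}\big]+o(\gamma), \tag{14}
$$
*uniformly in $\sigma$. The real zeros of $M$ are isolated. If $M(\omega)\ne0$ and $\gamma\neq0$ is small enough, then for every $\theta$ the area fractions in $[-La,La]\times[-Lb,Lb]$ have no limit as $L\to\infty$.*

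The proof is in Appendix A 4. In these same rectangles the relative volumes equal $1/2$ exactly, by symmetry. The average over the drive phase in Theorem 1 therefore cannot be omitted.

## VI. Discussion: section areas versus basin volumes

For windows bounded by an energy level, a version of Theorem 3 holds at finite size and without any condition on $B$. Let $H=y^2/2-x^2/2+x^4/4$.

**Proposition 2.** *Let $D=\{H\le E\}$ with $E>0$, let $x_E=\max_D|x|$, and put $\varepsilon=2|\gamma|x_E/(\delta|D|)$. For every invariant set $B$ and every $\theta$,*
$$
|A_B(D,\theta)-V_B(D)|\le(1+2\varepsilon)\,q/8,
$$
*with $q$ given by Eq. (13).*

*Proof.* Write $A(\theta)=A_B(D,\theta)$. Let $D_t$ be the image of $D$ under the flow from phase $\theta$ to phase $\theta+\omega t$. Invariance of $B$ gives
$$
-|D_t\setminus D|\le|D|\big[A(\theta+\omega t)-e^{-\delta t}A(\theta)\big]\le|D\setminus D_t| .
$$
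Since $\dot H=-\delta y^2+fy$, the outward flux through $\partial D$ is at most
$$
\oint(fy)_+\frac{dl}{|\nabla H|}=2|f|x_E .
$$
Hence $|D_t\setminus D|\le\varepsilon\delta|D|t+o(t)$. Also $|D\setminus D_t|=|D_t\setminus D|+(1-e^{-\delta t})|D|$.

It follows that $A$ is Lipschitz and that $g=A+A'/\lambda$ lies in $[-\varepsilon,1+\varepsilon]$ almost everywhere. Now $A=\mathcal F_\lambda g$, the mean of $g$ is $V_B(D)$, and $g$ has period $\pi$ if $SB=B$. Apply Lemma 1 to $(g+\varepsilon)/(1+2\varepsilon)$. ∎

The table compares these bounds with three cases from Ref. [5], where $\delta=0.3$. All three classes are $S$-invariant. The energy window has the same extent in position as their rectangle, $x_E=10$. Thus $E=2450$ and $|D|\ge P(4E)^{3/4}/3>2430$.

| $(\omega,\gamma)$ | Class | Reported area | Reported volume | Bound on the gap, energy window | Limiting bound on the gap, long rectangles under (i) |
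|---|---|---|---|---|---|
| $(1.3,\,0.3616)$ | antiperiodic | 0.43 | 0.12 | 0.093 | 0.031 |
| $(1.515,\,1)$ | antiperiodic | 0.91 | $<1/3$ | 0.083 | 0.026 |
| $(2.41,\,1)$ | two-well chaos | 0.95 | 0.51 | 0.052 | 0.017 |

The reported gaps are impossible in the energy window. Under condition (i), they also cannot survive magnification of the rectangle. Reference [5] attributes such differences to the symmetry, but for these classes the symmetry halves the bound $q/8$.

This does not prove that the reported numbers are wrong, because our bounds do not cover that particular finite rectangle. The gaps may be an effect of its size. They may also come from the different transients and classifiers used in Ref. [5] for areas and for volumes. Proposition 2 provides a direct test of the second possibility.

## VII. Conclusions

The relative basin volumes of the Duffing–Holmes oscillator have a limit that depends on the system alone. It exists for all $\delta,\omega>0$ and all $\gamma$, it is the same for every way of enlarging the window covered by Theorem 1 and Corollary 1, and we have found its optimal uniform rate of convergence. Area fractions at a fixed phase need not converge. They follow a log-periodic law whose amplitude is limited by the ratio $\delta/\omega$.

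We have not evaluated $\mu$ in the chaotic regime, given a numerical value for $K$, or proved the particular ranges of antiperiodic dominance observed in Ref. [5].

## Appendix A: Analytical methods

The first step adapts the large-amplitude averaging used for undamped Duffing equations [14]. The second is the classical construction of a wave operator [15]. The last uses a Wronskian in the manner of Melnikov's method [16].

### 1. Approximate invariants at large amplitude

Let $\mathcal O_j$ denote the finite sums of terms $r^{-i}h(\varphi,\theta)$ with $i\ge j$, where $h$ is smooth, periodic, and smooth in the parameters. Since $(cs)'=3s^2-1$, the mean of $s^2$ is $1/3$, and Eq. (2) gives
$$
\begin{aligned}
\Big(\frac d{dt}+\kappa\Big)(r+\kappa cs)&=cs\,(1-2\kappa^2+9\kappa^2s^2)+\mathcal O_1,\\
\frac d{dt}\Big(\varphi+\frac r\kappa+cs\Big)&=cs\,(\kappa^{-1}+9\kappa s^2)+\mathcal O_1 .
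\end{aligned}
$$
For $k\in\{0,\kappa\}$ and $j\in\{0,1\}$,
$$
\Big(\frac d{dt}+k\Big)\big[r^{-j}u(\theta)+r^{-j-1}v(\varphi,\theta)\big]
=r^{-j}\big[\omega u'+(3j\kappa s^2+k)u+\partial_\varphi v\big]+\mathcal O_{j+1}.
$$

A residual $r^{-j}e(\varphi,\theta)$ can therefore be canceled as follows. Choose a periodic $u$ with $\omega u'+(j\kappa+k)u=-\bar e$, where $\bar e$ is the mean over $\varphi$. Then obtain a periodic $v$ by integrating in $\varphi$. For $j=0$ both residuals are odd in $\varphi$, so $u=0$ works. For $j=1$ the periodic solution $u$ exists because $\kappa+k>0$.

These two steps produce functions
$$
R=r+\kappa cs+\mathcal O_1,\qquad \Psi=\varphi+r/\kappa+cs+\mathcal O_1,
$$
with $\dot R+\kappa R\in\mathcal O_2$ and $\dot\Psi\in\mathcal O_2$.

Put $\chi=\Psi-R/\kappa=\varphi+\mathcal O_1$. The matrix $\partial(R,\chi)/\partial(r,\varphi)$ has bounded entries and determinant $1+O(1/r)$. For large $r$, the map $\varphi\mapsto\chi$ is a circle diffeomorphism, and $R$ increases with $r$ at fixed $\chi$.

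Hence $(R,\chi,\theta)$ are coordinates on an outer region $U=\{R>R_*\}$ with bounded complement. There, functions in $\mathcal O_2$ and their first derivatives in $(R,\chi,\theta,\gamma)$ are $O(R^{-2})$.

### 2. The backward limit

Take $R_*$ so large that $\dot R\le-\kappa R/2$ in $U$. A backward orbit starting in $U$ stays there, tends to infinity, and satisfies
$$
\int_{-\infty}^0R(t)^{-n}\,dt\le\frac{2}{n\kappa R(0)^n},\qquad n=1,2. \tag{A1}
$$
Thus $\Omega=\bigcup_t\Phi_tU$, and $\mathcal A$ is compact and invariant. One drive period maps each section of $\mathcal A$ onto itself while contracting its area, so that area is zero.

Along an orbit with initial phase $\theta_0$, let $\zeta=(\ln R+\kappa t,\Psi)$. Then $R=e^{\zeta_1-\kappa t}$ and $\chi=\zeta_2-R/\kappa$, so
$$
\dot\zeta=F(\zeta,t;\theta_0,\gamma),\qquad F=O(R^{-2}).
$$
We have $\partial_{\zeta_1}=R\,\partial_R-(R/\kappa)\,\partial_\chi$ and $\partial_{\zeta_2}=\partial_\chi$. All first derivatives of $F$ in $(\zeta,\theta_0,\gamma)$ are therefore $O(1/R)$.

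Apply Gronwall's inequality to the variational equations and use Eq. (A1). It follows that $\zeta(t)$ and its first derivatives in $(\zeta(0),\theta_0,\gamma)$ converge locally uniformly as $t\to-\infty$. The limit is the pair $(\ln\rho,\psi)$ of Eq. (4), and
$$
(\ln\rho,\psi)=(\ln R,\Psi)+G,\qquad G=O(R^{-2}),\qquad DG=O(1/R), \tag{A2}
$$
where $D$ denotes derivatives in $(\ln R,\Psi,\theta,\gamma)$.

At a fixed state, $\partial_\gamma\ln R$ and $\partial_\gamma\Psi$ are $O(1/r)$. Equation (A2) thus gives the estimates in Proposition 1(c).

By their definition, $\rho\circ\Phi_t=e^{-\kappa t}\rho$ and $\psi\circ\Phi_t=\psi$. These identities extend both functions, with the same regularity, to all of $\Omega$. Points of $\Omega\setminus U$ are forward images of points of $\partial U$, so $\rho$ is bounded there.

### 3. Bijectivity and the area form

On a fixed section, regard Eq. (A2) as a map of the half-plane $\ln R>\ln R_*$. It commutes with the shift of $\Psi$ by $P$. For large $R_*$, both the supremum and the Lipschitz constant of $G$ are at most $1/2$.

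The map is therefore an injective local diffeomorphism. By the contraction principle, its image contains all points with $\ln\rho>\ln R_*+1$. Flowing backward brings any two states of $\Omega$, or any target value $(\rho,\psi,\theta)$, into this range. This proves Proposition 1(a).

On a section, $d\chi\wedge dR=d\Psi\wedge dR$. The determinant estimates above then give
$$
dx\wedge dy=[1+O(1/R)]\,\rho^2\,d\psi\wedge d\rho .
$$
The flow multiplies both $dx\wedge dy$ and $\rho^2d\psi\wedge d\rho$ by $e^{-\delta t}$. Their ratio is thus constant along orbits, and it tends to one backward in time. This completes the proof of Proposition 1. ∎

### 4. Proof of Theorem 4

*The unforced system.* At $\gamma=0$ the energy decreases along nonconstant orbits, and every orbit tends to an equilibrium. The unstable branches of the saddle end in the sinks. The stable branches $\pm x_0$ have positive energy, which no equilibrium has, so they are unbounded backward in time.

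Here $\rho$ and $\psi$ do not depend on $\theta$. The labels of the two stable branches are therefore two circles, $\psi=\psi_0$ and $\psi=\psi_0+P/2$.

*Persistence.* For small $\gamma$, the three equilibria continue as hyperbolic periodic orbits. Fix a late time $t_1$. Let $x_\gamma(t;\sigma)$ be the solution with forcing $\gamma\cos(\omega t+\sigma)$ that lies on the local stable manifold of the saddle orbit at time $t_1$ and satisfies $x_\gamma(t_1)=x_0(t_1)$.

By the stable manifold theorem with parameters, this solution is $C^1$ in $(\gamma,\sigma)$. Moreover, $h=\partial_\gamma x_\gamma|_{\gamma=0}$ and $\dot h$ are bounded as $t\to+\infty$. These solutions sweep out one stable branch. By Proposition 1(a), their labels form a graph
$$
\psi=\psi_0+\gamma u(\sigma)+o(\gamma).
$$
The other branch gives the image of this graph under $S$.

Take a sufficiently small neighborhood of the saddle orbit. By compactness of the torus, for small $\gamma$ every orbit in $\Omega$ enters this neighborhood or the basin of a sink. An orbit entering the neighborhood either lies on the stable manifold or leaves close to a compact piece of an unperturbed unstable branch. In the latter case it also reaches a sink.

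The two open basins thus cover the complement of the two graphs. Each of the two annuli between the graphs is connected and lies in one basin, and $S$ exchanges them. The basin boundaries therefore have zero volume, each basin has $\mu=1/2$, and one of the profiles is
$$
p(\sigma)=\frac12+\frac\gamma P\,[u(\sigma-\pi)-u(\sigma)]+o(\gamma). \tag{A3}
$$

*Computation of $u$.* Let $Z=e^{\delta t}(\dot x_0\dot h-\ddot x_0h)$. The variational equation gives
$$
\dot Z=e^{\delta t}\,\dot x_0\cos(\omega t+\sigma).
$$
As $t\to+\infty$, $\dot x_0$ and $\ddot x_0$ decay at the rate $(\delta+\sqrt{\delta^2+4})/2>\delta$, so $Z\to0$.

Now evaluate Proposition 1(b) on the vectors $(\dot x_0,\ddot x_0)$ and $(h,\dot h)$. Since $\rho^3e^{\delta t}=1$, we get $Z=\kappa\,d\psi(h,\dot h)$. By the chain rule,
$$
u=d\psi(h,\dot h)+\partial_\gamma\psi ,
$$
and the last term vanishes as $t\to-\infty$ by Proposition 1(c). Hence $Z(-\infty)=\kappa u$, and
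$$
u(\sigma)=-\kappa^{-1}\operatorname{Re}\big[M(\omega)e^{i\sigma}\big].
$$
Substitution in Eq. (A3) gives Eq. (14).

*Absence of a limit.* The function $e^{\delta t}\dot x_0$ decays exponentially as $t\to+\infty$. As $t\to-\infty$ it is $O(e^{\kappa t})$, because $|\dot x_0|\le r^2=O(e^{-2\kappa t})$. Its Fourier transform $M$ is therefore analytic in a strip around the real axis. It is not identically zero, so its real zeros are isolated.

The operator $\mathcal F_{\lambda/3}$ multiplies $e^{i\sigma}$ by $(1+i\nu)^{-1}$. If $M(\omega)\neq0$ and $\gamma\ne0$ is small, the leading term of Eq. (10) is thus a nonconstant periodic function of $\ln L$. ∎
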